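\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{fact}[theo]{Fact}

\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{quest}[theo]{Question}
\newtheorem*{prob}{Problem}

\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\kb}{\mathfrak{b}}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\ku}{\mathfrak{u}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\ch}{\mathrm{CH}}
\newcommand{\zfc}{\mathrm{ZFC}}
\DeclareMathOperator{\diam}{diam}

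\begin{document}

\title{Strong measure zero sets are meager-additive in the Miller model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 03E35, 03E17. Secondary: 03E15.}

\keywords{Borel's conjecture, meager-additivity, groupwise density, Miller model.}

\begin{abstract}
We show that in the Miller model, where Borel's conjecture fails, all strong measure zero sets of reals are meager-additive. This gives a short negative solution to a problem of Bartoszy\'nski and Judah, first addressed by Calder\'on. The proof is an elementary argument in $\zfc$ from an inequality between cardinal characteristics, and needs no new forcing.
\end{abstract}

\maketitle

\section{Introduction}

This note compares two notions of smallness for sets of reals.\footnote{Definitions are collected in Section 2.} The older one is strong measure zero, which Borel \cite{borel} defined in 1919 and conjectured to be equivalent to countability. His conjecture is independent of $\zfc$: it fails under the continuum hypothesis ($\ch$) by Sierpi\'nski \cite{sierp}, and it holds in a model built by Laver \cite{laver}.

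The second notion is suggested by the theorem of Galvin, Mycielski, and Solovay \cite{gms} that $X\subseteq\bR$ has strong measure zero exactly when no meager set $M$ satisfies $X+M=\bR$. Asking that all these sums be meager gives the meager-additive sets. Under Borel's conjecture the two notions agree for a trivial reason, and Bartoszy\'nski and Judah \cite{bj93} asked whether they can agree otherwise.

\begin{prob}[Bartoszy\'nski--Judah]
If the strong measure zero sets of reals are exactly the meager-additive ones, must they all be countable?
\end{prob}

We give a short proof of the negative answer, which is the main theorem of Calder\'on's paper \cite{cal}.

\begin{theoalph}\label{mainintro}
If $\zfc$ is consistent, then so is $\zfc$ together with the statements that Borel's conjecture is false and that all strong measure zero subsets of $\bR$ are meager-additive. Both statements hold in the Miller model.
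\end{theoalph}

The approach of \cite{cal} is to iterate specially designed posets, to bound the size of strong measure zero sets by a theorem of Goldstern, Judah, and Shelah \cite{gjs}, and to pass through selection principles and Zindulka's characterization of meager-additivity \cite{zind}. We use none of these steps.\footnote{Section 5 points out a gap in the arXiv version of that argument.} Instead, a set that is not meager-additive produces one groupwise dense family for each slalom, and a common member of enough of these families shows that the set does not have strong measure zero. All we import are textbook properties of the Miller model, none of which mentions either notion of smallness.

The closest earlier results concern the same model. Zdomskyy \cite{zdom} showed that Rothberger sets have the Hurewicz property under $\ku<\kg$, an inequality that holds there. Haberl, Szewczak, and Zdomskyy \cite{hsz}, using an idea of Judah and Shelah \cite{js}, showed that its strong measure zero sets are perfectly meager and have size at most $\aleph_1$. We have not found their meager-additivity stated in the literature. The device of trapping a cover in a slalom from an intermediate model comes from Laver's proof \cite{laver}.

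Section 2 fixes notation and lists the facts that we quote. Section 3 contains two lemmas on nowhere dense sets, and Section 4 proves Theorem \ref{mainintro}. Section 5 answers a further question from \cite{cal} and closes with some remarks.

\section{Preliminaries}

\subsection{Terminology}

We write $\bN=\{0,1,2,\dots\}$, and ``almost all'' means all but finitely many. An \emph{interval partition} is a sequence $J=(J_m:m\in\bN)$ of consecutive non-empty finite intervals with union $\bN$. For a finite set $s\subseteq\bR$ and $\delta>0$, let $B(s,\delta)$ be the compact set $s+[-\delta,\delta]$. The cardinal $\kb$ is the least size of a subset of $\bN^\bN$ whose members are not all eventually dominated by one function.

\subsection{Strong measure zero and meager-additivity}

A set $X\subseteq\bR$ has \emph{strong measure zero} if, for any positive reals $\varepsilon_n$ ($n\in\bN$), it can be covered by sets $U_n$ with $\diam U_n\leq\varepsilon_n$. It is \emph{meager-additive} if its sum with each meager subset of $\bR$ is meager. We recall a classical result with its proof.

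\begin{prop}[Rothberger \cite{roth}]\label{rothberger}
If $\kb=\aleph_1$, then Borel's conjecture fails.
\end{prop}

\begin{proof}
Let $\{g_\alpha:\alpha<\omega_1\}\subseteq\bN^\bN$ be unbounded, and let $f_\alpha$ eventually dominate every $g_\beta$ with $\beta\leq\alpha$. A single function can bound $f_\alpha$ for only countably many $\alpha$. Hence $X:=\{f_\alpha:\alpha<\omega_1\}$ is uncountable and meets each compact subset of $\bN^\bN$ in a countable set. Identify $\bN^\bN$ with $[0,1]\setminus\bQ$ by a homeomorphism. Given $(\varepsilon_n:n\in\bN)$, cover $\bQ\cap[0,1]$ by open intervals $U_{2n}$ of length $\varepsilon_{2n}$. The rest of $[0,1]$ is a compact set of irrationals, so only countably many points of $X$ remain. Cover them by the sets $U_{2n+1}$.
\end{proof}

\subsection{Groupwise density and slaloms}

A family $\sG$ of infinite subsets of $\bN$ is \emph{groupwise dense} if:
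\begin{enumerate}
    \item Whenever $A\in\sG$, $A'$ is infinite, and $A'\setminus A$ is finite, we have $A'\in\sG$.
    \item For each interval partition $J$, some union of infinitely many of the intervals $J_m$ belongs to $\sG$.
\end{enumerate}
The cardinal $\kg$ is the least number of groupwise dense families with empty intersection (see \cite[\S6]{blass}).

Let $F=(F_n:n\in\bN)$ be a sequence of non-empty finite sets. An \emph{$F$-slalom} is a function $S$ on $\bN$ with $S(n)\subseteq F_n$ and $|S(n)|\leq2^n$ for all $n$. It \emph{captures} $f\in\prod_nF_n$ if $f(n)\in S(n)$ for all $n$.

\begin{defin}
We denote by $(*)$ the following statement: for each sequence $F$ of non-empty finite sets there is a family $\sS$ of fewer than $\kg$ many $F$-slaloms such that each $f\in\prod_nF_n$ is captured by a member of $\sS$.
\end{defin}

\subsection{The Miller model}

Start with a model of the generalized continuum hypothesis, and iterate Miller's rational perfect set forcing \cite{miller} with countable support for $\omega_2$ steps. Let $V_\alpha$ be the extension given by the first $\alpha$ steps. The \emph{Miller model} is $V_{\omega_2}$. We quote the following standard properties.

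\begin{fact}\label{facts}
Cardinals are preserved, and:
\begin{enumerate}
    \item In $V_{\omega_2}$, $\kb=\aleph_1$ and $\kg=\aleph_2$.
    \item For $\alpha<\omega_2$, $V_\alpha$ satisfies $\ch$. Every element of $\bN^\bN$ in $V_{\omega_2}$ belongs to one of these models.
    \item For $\alpha<\omega_2$, $V_{\omega_2}$ has the \emph{Laver property} over $V_\alpha$: if $b\in\bN^\bN\cap V_\alpha$, $F_n=\{0,\dots,b(n)\}$, and $f\in\prod_nF_n$ is in $V_{\omega_2}$, then some $F$-slalom in $V_\alpha$ captures $f$.
\end{enumerate}
\end{fact}

For (1) see \cite[\S11.9]{blass}; the value of $\kg$ is due to Blass \cite{blass89}. Item (2) is common to all countable support iterations of length $\omega_2$ of proper posets of size continuum over such a ground model. Item (3) holds because $V_{\omega_2}$ is again an extension of $V_\alpha$ by a countable support iteration of Miller forcing, and these iterations have the Laver property (see \cite[\S6.3 and \S7.3]{bjbook}).

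\begin{cor}\label{star}
The Miller model satisfies $(*)$.
\end{cor}

\begin{proof}
Only the sizes of the sets $F_n$ matter, so assume that $F_n=\{0,\dots,b(n)\}$. Choose $\alpha<\omega_2$ with $b\in V_\alpha$, and let $\sS$ consist of the $F$-slaloms in $V_\alpha$. Then $|\sS|\leq\aleph_1<\kg$ by (1) and (2), and $\sS$ is as required by (3).
\end{proof}

\section{Slaloms and nowhere dense sets}

Throughout this section, $C$ is a fixed compact nowhere dense subset of $\bR$. The two lemmas adapt the compactness argument behind the Galvin--Mycielski--Solovay theorem. They amount to a version of the sufficient condition for meager-additivity found in \cite{shelah} and \cite{zind}, which we prove directly on the line.

\begin{lem}\label{compact}
Let $W\subseteq\bR$ be non-empty and open, and let $k\geq1$. If $\delta>0$ is small enough, then $W\not\subseteq C+B(s,\delta)$ for every $s\subseteq[0,1]$ with $|s|\leq k$.
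\end{lem}

\begin{proof}
Otherwise there are $\delta_j\to0$ and points $t_{j,1},\dots,t_{j,k}\in[0,1]$ such that $W\subseteq C+B(\{t_{j,1},\dots,t_{j,k}\},\delta_j)$ for all $j$. Passing to a subsequence, assume that $t_{j,i}\to t_i$ for each $i$. Every point of $W$ is then at distance zero from the closed set $C+\{t_1,\dots,t_k\}$, and so belongs to it. But this set is nowhere dense.
\end{proof}

\begin{lem}\label{grid}
There are reals $\delta_n>0$ and finite sets $F_n\subseteq[0,1]$, for $n\in\bN$, such that:
\begin{enumerate}
    \item $[0,1]\subseteq B(F_n,\delta_n/2)$ for all $n$.
    \item For every $F$-slalom $S$ and every interval partition $J$, the set $H(S,J)+C$ is meager, where
    \begin{equation*}
        H(S,J):=\bigcup_{k\in\bN}\ \bigcap_{m\geq k}\ \bigcup_{n\in J_m}B(S(n),\delta_n).
    \end{equation*}
\end{enumerate}
\end{lem}

\begin{proof}
List the non-empty open intervals with rational endpoints as $(W_i:i\in\bN)$. We choose $\delta_n$ and $F_n$ by recursion so that (1) holds and, for all $i\leq n$ and all sets $s_l\subseteq F_l$ with $|s_l|\leq2^l$,
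\begin{equation}\tag{$\dagger$}
    W_i\not\subseteq\bigcup_{i\leq l\leq n}\bigl(C+B(s_l,\delta_l)\bigr).
\end{equation}
At stage $n$, consider the sets
\begin{equation*}
    W_i\setminus\bigcup_{i\leq l<n}\bigl(C+B(s_l,\delta_l)\bigr),
\end{equation*}
with $i\leq n$ and the $s_l$ as above. There are finitely many of them, and they are open. They are non-empty, by the previous stage if $i<n$ and trivially if $i=n$. Take $\delta_n$ small enough for Lemma \ref{compact} to apply to each of them with $k=2^n$, and let $F_n\subseteq[0,1]$ be any finite set satisfying (1). This secures $(\dagger)$.

To check (2), let $K_m$ be the closed set $\bigcup_{n\in J_m}(C+B(S(n),\delta_n))$. By $(\dagger)$, $W_i\not\subseteq K_m$ as soon as $\min J_m\geq i$. Thus each closed set $\bigcap_{m\geq k}K_m$ has empty interior, and these countably many sets cover $H(S,J)+C$.
\end{proof}

\section{A proof of the main result}

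The remaining work is the following theorem of $\zfc$.

\begin{theo}\label{main}
If $(*)$ holds, then every strong measure zero subset of $\bR$ is meager-additive.
\end{theo}

We first deduce the theorem stated in the introduction.

\begin{proof}[Proof of Theorem \ref{mainintro}]
In the Miller model $\kb=\aleph_1$, so Borel's conjecture fails by Proposition \ref{rothberger}. By Corollary \ref{star} and Theorem \ref{main}, all strong measure zero sets of reals in that model are meager-additive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ have strong measure zero. Every meager set is covered by countably many compact nowhere dense sets, and $X$ is a countable union of translates of strong measure zero subsets of $[0,1]$. So it suffices to show that $X+C$ is meager when $X\subseteq[0,1]$ and $C$ is compact and nowhere dense.

Suppose that $X+C$ is not meager. Take $\delta_n$ and $F_n$ from Lemma \ref{grid}, and apply $(*)$ to $F$ to get a family $\sS$. For $S\in\sS$, let $\sG_S$ be the family of infinite sets $A\subseteq\bN$ such that
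\begin{equation*}
    \text{some }x\in X\text{ satisfies }x\notin B(S(n),\delta_n)\text{ for almost all }n\in A.
\end{equation*}

Each $\sG_S$ is groupwise dense. The first requirement is clear. For the second, let $J$ be an interval partition. Since $H(S,J)+C$ is meager and $X+C$ is not, there is $x\in X\setminus H(S,J)$. This means that, for infinitely many $m$, we have $x\notin B(S(n),\delta_n)$ for all $n\in J_m$. The union of these intervals $J_m$ is in $\sG_S$.

As $|\sS|<\kg$, there is an infinite set $A$ that belongs to $\sG_S$ for every $S\in\sS$. Split $A$ into infinitely many infinite pieces, and apply the definition of strong measure zero to the numbers $\delta_n/2$ indexed by each piece. We obtain sets $U_n\subseteq[0,1]$, for $n\in A$, such that $\diam U_n\leq\delta_n/2$ and each $x\in X$ lies in $U_n$ for infinitely many $n\in A$. By Lemma \ref{grid}(1), there is $f\in\prod_nF_n$ with $U_n\subseteq B(\{f(n)\},\delta_n)$ for all $n\in A$. Let $S\in\sS$ capture $f$. Then each $x\in X$ lies in $B(S(n),\delta_n)$ for infinitely many $n\in A$. Hence $A\notin\sG_S$, a contradiction.
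\end{proof}

\section{Concluding remarks}

The proofs of Lemmas \ref{compact} and \ref{grid} and of Theorem \ref{main} also work in the Cantor group $2^\bN$, with an invariant metric and with the whole group in place of $[0,1]$. On the other hand, meager-additivity cannot be strengthened to null-additivity in this model, since Cie\'slak \cite{cies} proved that its null-additive sets are countable.

Our model also gives a positive answer to \cite[Question 5.1]{cal}.

\begin{cor}
In the Miller model, the strong measure zero sets and the meager-additive sets form the same ideal, and this ideal differs from $[\bR]^{\leq\kappa}$ for every cardinal $\kappa$.
\end{cor}

\begin{proof}
The two classes agree by Theorem \ref{mainintro} and the Galvin--Mycielski--Solovay theorem. The ideal contains an uncountable set. It omits a set of size $\aleph_1$, because the Miller model has a set of that size which is not Lebesgue null (see \cite[\S11.9]{blass}).
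\end{proof}

We next explain the gap mentioned in the introduction; we have consulted only the arXiv version of \cite{cal}. That paper fixes finite sets $t_k$, each with at least two elements in the application, and an interval partition $(I_n:n\in\bN)$ with $|I_n|=n+1$. Its poset $\bP(\bt)$ consists of the partial functions $p$ with $p(k)\in t_k$ such that $|I_n\setminus\operatorname{dom}p|$ is non-decreasing in $n$ and tends to infinity, ordered by extension. The argument requires $\bP(\bt)$ to be $\omega^\omega$-bounding, but it adds a Cohen real.

To see this, fix surjections $e_k\colon t_k\to\{0,1\}$, let $\phi$ be the generic function, and put
\begin{equation*}
    r(n):=\sum_{k\in I_n}e_k(\phi(k))\bmod 2.
\end{equation*}
Given a condition $p$, let $N$ be least with $I_N\not\subseteq\operatorname{dom}p$. Then $p$ decides $r\restriction N$, and it leaves a point undefined in every $I_n$ with $n\geq N$. If $\sigma$ is any finite binary sequence extending $r\restriction N$, we can fill in the intervals $I_n$ with $N\leq n<|\sigma|$ so that their parities agree with $\sigma$. The result is a condition forcing $\sigma\subseteq r$. Thus $r$ is Cohen generic. The proof of Theorem \ref{mainintro} given here is independent of \cite{cal}, so it is unaffected.

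Finally, the theorem of Zdomskyy \cite{zdom} suggests asking whether the slaloms in our hypothesis can be traded for an ultrafilter base.

\begin{quest}
Does $\ku<\kg$ imply that all strong measure zero sets of reals are meager-additive?
\end{quest}

\end{document}
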